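\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\dd}{\,\textup{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\wrad}{w_d^{\mathrm{rad}}}
\newcommand{\Hrad}{\mathcal{H}^d_{\mathrm{rad}}}
\renewcommand{\hat}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}

\title[A short proof of a radial Fourier inequality]{A short proof of Edwin's radial $L^2$-$L^1$ Fourier inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Edwin showed that the best constant in the inequality $\norm{f}_{L^2}^2\le w\norm{f}_{L^1}\norm{\hat f}_{L^1}$, for radial functions on $\R^d$, is $2^{d/2}e^{-2dG/\pi}$ up to a power of $d$, where $G$ is Catalan's constant. We give a short proof based on Harnack's inequality and the inverse tangent integral. We also show that the correct power is $d^{-1}$.
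\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Last month, Edwin \cite{EdwII} found the exponential rate of the best constant in an $L^2$-$L^1$ inequality for radial functions and their Fourier transforms. His work followed OpenAI's determination \cite[Chapter 1]{OpenAI} of the asymptotics in the sign uncertainty principle. The purpose of this note is to give a simpler proof of his theorem. We begin by recalling where the inequality comes from.

Write $\hat f(\xi)=\int_{\R^d}f(x)e^{-2\pi i\langle x,\xi\rangle}\dd x$. Let $\Hrad$ be the space of real radial functions $f$ on $\R^d$ with $f,\hat f\in L^1$, and put
\begin{align*}
\wrad\coloneqq\sup_{f\in\Hrad\setminus\{0\}}\frac{\norm{f}_{L^2}^2}{\norm{f}_{L^1}\norm{\hat f}_{L^1}}.
\end{align*}
The sign uncertainty principle of Bourgain, Clozel and Kahane \cite{BCK}, together with its companion due to Cohn and Gon\c{c}alves \cite{CG}, concerns the least radius $\mathbf{A}_\pm(d)$ beyond which a non-zero $f\in\Hrad$ with $\hat f=\pm f$ and $f(0)=0$ can be non-negative. Such a function has integral zero, so the ball of that radius carries at least half of its $L^1$ mass. By Cauchy--Schwarz, the ball has volume at least $1/(4\wrad)$.

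The trivial estimate $\wrad\le1$ thus gives the bound $\liminf\mathbf{A}_+(d)/\sqrt d\ge1/\sqrt{2\pi e}$ of \cite{BCK}. In \cite{EdwI}, Edwin proved $\wrad\le(2/e)^{d/2}$, without assuming radial symmetry, and so raised the constant to $1/(2\sqrt\pi)$. The true limit is $1/\pi$ by \cite{OpenAI}. The following theorem shows that estimates for $\wrad$ reach $0.3065\ldots$ and no further.

\begin{theorem}[Theorem 1.4 in \cite{EdwII}]\label{thm:edwin}
Let $G=\sum_{k\ge0}(-1)^k(2k+1)^{-2}$. For some absolute constants $c,C>0$ and all $d\ge1$,
\begin{align*}
cd^{-2}\,2^{\frac d2}e^{-\frac{2dG}{\pi}}\le\wrad\le Cd^{\frac12}\,2^{\frac d2}e^{-\frac{2dG}{\pi}}.
\end{align*}
In particular, $(\wrad)^{1/d}\to\sqrt2\,e^{-2G/\pi}$ as $d\to\infty$.
\end{theorem}

Our argument gives better powers of $d$ on both sides, so we prove Theorem~\ref{thm:edwin} in the following stronger form.

\begin{theorem}\label{thm:main}
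For some absolute constants $c,C>0$ and all $d\ge1$,
\begin{align*}
cd^{-1}\,2^{\frac d2}e^{-\frac{2dG}{\pi}}\le\wrad\le C\,2^{\frac d2}e^{-\frac{2dG}{\pi}}.
\end{align*}
\end{theorem}

The upper bound in \cite{EdwII} uses the Mellin transform. It first reduces to even dimensions and to Schwartz functions with $f(0)=\hat f(0)=0$. It then estimates the Poisson integral of the logarithm of a gamma quotient on a strip, bounds its tails, and evaluates a double integral using the digamma function. We need none of these steps. Instead we pair $f$ with complex Gaussians, which gives a holomorphic function on the unit disc whose Bergman norm is $\norm{f}_{L^2}$. The two $L^1$ norms bound this function in terms of a single harmonic function $u$, independent of $d$. As $u$ is positive and even, Harnack's inequality in the variable $z^2$ finishes the proof.

The idea of controlling a holomorphic transform by the two $L^1$ norms and passing to a harmonic majorant comes from \cite{OpenAI} and \cite{EdwII}; Salmon \cite{Salmon} has a discrete version on a half-disc. Pairing with complex Gaussians is a standard device, which \cite{EdwII} uses for the lower bound only. The Bergman identity is also classical \cite{Bargmann,DGM}, and we include its proof.

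For the lower bound we keep Edwin's test function and his outline: the Paley--Wiener theorem, an $L^2$ bound on a derivative, and Cauchy--Schwarz against a Gaussian. He defines the function through a boundary value problem on the disc, which he solves by computing Fourier coefficients. We observe that on the half-plane it has a closed form in terms of the inverse tangent integral \cite[Chapter 2]{Lewin}, from which the required properties can be read off.

One further estimate shows that the lower bound in Theorem~\ref{thm:main} is the true order of $\wrad$.

\begin{proposition}\label{prop:sharp}
For some absolute constant $C$ and all $d\ge1$, we have $\wrad\le Cd^{-1}2^{\frac d2}e^{-\frac{2dG}{\pi}}$.
\end{proposition}

Section~\ref{sec:prelim} sets up the transform, and Sections~\ref{sec:upper} and~\ref{sec:lower} prove the two halves of Theorem~\ref{thm:main}. Section~\ref{sec:sharp} proves Proposition~\ref{prop:sharp} and plays no part in the proof of either theorem.

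\subsection{Disclosure on AI use}
This note was written by Claude, an AI model. No step relies on machine computation.

\section{Preliminaries}\label{sec:prelim}

Throughout, we set
\begin{align*}
\lambda\coloneqq\frac d2,\qquad\kappa\coloneqq\frac{4G}{\pi}-\log2=0.473\ldots,\qquad\text{so that}\quad 2^{\frac d2}e^{-\frac{2dG}{\pi}}=e^{-\lambda\kappa}.
\end{align*}
We will need $\kappa<\frac12$, which already follows from $G<1-\frac19+\frac1{25}$. Implied constants are absolute, and all branches are principal. The Laplace transform is $\Lap g(s)=\int_0^\infty g(t)e^{-st}\dd t$ for $\Re s>0$. It is injective, since on each vertical line it is a Fourier transform.

For a radial function $f$ which is integrable or bounded, define
\begin{align*}
F_f(s)\coloneqq\int_{\R^d}f(x)e^{-\pi s|x|^2}\dd x,\qquad\Re s>0.
\end{align*}
Write $f(x)=f_0(\pi|x|^2)$, and call $g(t)=t^{\lambda-1}f_0(t)/\Gamma(\lambda)$ the \emph{profile} of $f$. Polar coordinates give
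\begin{align}\label{eq:profile}
F_f=\Lap g,\qquad\norm{f}_{L^1}=\int_0^\infty|g(t)|\dd t,\qquad\norm{f}_{L^2}^2=\Gamma(\lambda)\int_0^\infty|g(t)|^2t^{1-\lambda}\dd t.
\end{align}
In particular, $F_f$ determines $f$. The Fourier transform of $e^{-\pi s|x|^2}$ is $s^{-\lambda}e^{-\pi|x|^2/s}$, so for integrable $f$,
\begin{align}\label{eq:inversion}
F_f(s)=s^{-\lambda}F_{\hat f}(1/s).
\end{align}
We transfer $F_f$ to the unit disc $\D$ by setting
\begin{align*}
B_f(z)\coloneqq2^{\lambda/2}(1+z)^{-\lambda}F_f(s),\qquad s=\frac{1-z}{1+z}.
\end{align*}

\begin{lemma}\label{lem:bergman}
If $d\ge3$ and $f\in\Hrad$, then, with $\textup{d}A$ denoting area measure,
\begin{align*}
\norm{f}_{L^2}^2=\frac{\lambda-1}{\pi}\int_{\D}|B_f(z)|^2(1-|z|^2)^{\lambda-2}\dd A(z).
\end{align*}
\end{lemma}

\begin{proof}
By Plancherel, $\int_\R|F_f(a+ib)|^2\dd b=2\pi\int_0^\infty|g(t)|^2e^{-2at}\dd t$ for $a>0$. Multiplying by $a^{\lambda-2}$, integrating in $a$ and using \eqref{eq:profile}, we get
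\begin{align*}
\int_0^\infty\!\!\int_\R|F_f(a+ib)|^2a^{\lambda-2}\dd b\dd a
=2\pi\Gamma(\lambda-1)\int_0^\infty|g(t)|^2(2t)^{1-\lambda}\dd t
=\frac{4\pi\,2^{-\lambda}}{\lambda-1}\norm{f}_{L^2}^2.
\end{align*}
Now substitute $a+ib=(1-z)/(1+z)$, for which $a=(1-|z|^2)|1+z|^{-2}$ and $\textup{d}b\dd a=4|1+z|^{-4}\dd A(z)$.
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

Since $\norm{f}_{L^\infty}\le\norm{\hat f}_{L^1}$, we have $\wrad\le1$, so we may assume $d\ge4$. Let $f\in\Hrad$ be non-zero. The quotient defining $\wrad$ is unchanged by dilations and scalar multiples, so we may also assume $\norm{f}_{L^1}=\norm{\hat f}_{L^1}=1$. Then $|F_f(s)|\le\min(1,|s|^{-\lambda})$ by \eqref{eq:inversion}, which on the disc reads
\begin{align}\label{eq:trivial}
|B_f(z)|^2\le\frac{2^\lambda}{\max(|1+z|,|1-z|)^{2\lambda}}=\left(\frac{1+|z|^2}{2}+|\Re z|\right)^{-\lambda}.
\end{align}

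Let $u$ be the harmonic function on $\D$, continuous on $\overline{\D}$, with boundary values
\begin{align*}
u(e^{i\theta})=\log(1+|\cos\theta|).
\end{align*}
The right-hand side of \eqref{eq:trivial} is continuous on $\overline{\D}$ and equals $e^{-\lambda u}$ on the circle. The maximum principle, applied to the subharmonic function $\log|B_f|^2+\lambda u$, therefore gives
\begin{align}\label{eq:majorant}
|B_f(z)|^2\le e^{-\lambda u(z)},\qquad z\in\D.
\end{align}
We check at the end of this section that
\begin{align}\label{eq:mean}
u(0)=\kappa.
\end{align}
Since $u$ is positive and even on $\D$, it is a positive harmonic function of $z^2$. Harnack's inequality in that variable gives
\begin{align}\label{eq:harnack}
u(z)\ge\kappa\,\frac{1-|z|^2}{1+|z|^2}\ge\kappa-2\kappa|z|^2.
\end{align}
Insert \eqref{eq:majorant} and \eqref{eq:harnack} into Lemma~\ref{lem:bergman}, and put $t=|z|^2$. As $\lambda\ge2$, we have $(1-t)^{\lambda-2}\le e^{2-\lambda t}$ on $[0,1]$. Since $2\kappa<1$, it follows that
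\begin{align}\label{eq:final}
\norm{f}_{L^2}^2\le\lambda e^{2-\lambda\kappa}\int_0^1e^{-(1-2\kappa)\lambda t}\dd t\le\frac{e^2}{1-2\kappa}\,e^{-\lambda\kappa}.
\end{align}
This is the upper bound in Theorem~\ref{thm:main}.

\begin{proof}[Proof of \eqref{eq:mean}]
Use the mean value property, the identity $1+\cos\theta=\sin\theta\cot(\theta/2)$, and the substitution $r=\tan(\theta/2)$:
\begin{align*}
u(0)=\frac2\pi\int_0^{\frac\pi2}\log\sin\theta\dd\theta+\frac4\pi\int_0^1\frac{\log(1/r)}{1+r^2}\dd r=-\log2+\frac{4G}{\pi}.
\end{align*}
The last integral is evaluated by expanding $1/(1+r^2)$ in a geometric series.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

The Gaussian shows that $\wrad>0$, so we may assume $d\ge2$. Let $H^2$ be the space of holomorphic functions $E$ on $\Re s>0$ with
\begin{align*}
\norm{E}_{H^2}^2\coloneqq\sup_{a>0}\frac1{2\pi}\int_\R|E(a+ib)|^2\dd b<\infty.
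\end{align*}
The Paley--Wiener theorem \cite[Theorem 19.2]{Rudin} states that $\Lap$ is an isometry from $L^2(0,\infty)$ onto $H^2$.

For $\Re s>0$, define
\begin{align*}
\phi(s)\coloneqq\frac2\pi\int_0^s\frac{\arctan w}{w}\dd w=\frac2\pi\int_0^1\arctan(rs)\,\frac{\textup{d}r}{r}.
\end{align*}
Then
\begin{align}\label{eq:phi}
\Re\phi\ge0,\qquad\phi(1)=\frac{2G}{\pi},\qquad\phi(s)-\phi(1/s)=\log s,\qquad\phi'\in H^2.
\end{align}
The first property holds because $\arctan$ has positive real part on the right half-plane, and the second follows from its Taylor series. In the third, the two sides agree at $s=1$, and their derivatives agree because $\arctan s+\arctan(1/s)=\pi/2$. For the fourth, let $q(t)=\frac2\pi\int_t^\infty\frac{\sin r}{r}\dd r$. This function is $O(1/(1+t))$, so it lies in $L^2(0,\infty)$, and integration by parts gives
\begin{align*}
\Lap q(s)=\frac1s\left(1-\frac2\pi\int_0^\infty\frac{\sin t}{t}e^{-st}\dd t\right)=\frac1s\left(1-\frac2\pi\arctan\frac1s\right)=\phi'(s).
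\end{align*}

Now let $E\coloneqq e^{-\lambda\phi}$. By \eqref{eq:phi},
\begin{align}\label{eq:E}
E(s)=s^{-\lambda}E(1/s),\qquad|E(s)|\le\min(1,|s|^{-\lambda}),\qquad|E'(s)|\le\lambda|\phi'(s)|.
\end{align}
As $\lambda\ge1$, this gives $\norm{E}_{H^2}\lesssim1$ and $\norm{E'}_{H^2}\lesssim\lambda$. By Paley--Wiener and the injectivity of $\Lap$, we have $E=\Lap g$ and $E'=-\Lap(tg)$ with $\norm{g}_{L^2}\lesssim1$ and $\norm{tg}_{L^2}\lesssim\lambda$. Moreover, $g$ is real because $E$ is real on the positive axis. As in Hardy's proof of Carlson's inequality \cite{Hardy}, Cauchy--Schwarz yields
\begin{align*}
\left(\int_0^\infty|g(t)|\dd t\right)^2\le\int_0^\infty\frac{\textup{d}t}{\lambda^2+t^2}\int_0^\infty(\lambda^2+t^2)g(t)^2\dd t\lesssim\lambda.
\end{align*}

Let $h$ be the radial function on $\R^d$ with profile $g$. By \eqref{eq:profile}, $F_h=E$ and $\norm{h}_{L^1}^2\lesssim d$. Comparing \eqref{eq:inversion} with \eqref{eq:E} shows that $F_{\hat h}=F_h$. Hence $\hat h=h$, and $h\in\Hrad$. Finally, by Cauchy--Schwarz,
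\begin{align*}
e^{-\frac{2dG}{\pi}}=E(1)^2=\left(\int_{\R^d}h(x)e^{-\pi|x|^2}\dd x\right)^2\le2^{-\frac d2}\norm{h}_{L^2}^2.
\end{align*}
Therefore $\wrad\ge\norm{h}_{L^2}^2/\norm{h}_{L^1}^2\gtrsim d^{-1}2^{\frac d2}e^{-\frac{2dG}{\pi}}$. This completes the proof of Theorem~\ref{thm:main}, and with it that of Theorem~\ref{thm:edwin}. \qed

\section{The exact power of \texorpdfstring{$d$}{d}}\label{sec:sharp}

To prove Proposition~\ref{prop:sharp}, take $d\ge4$ and normalise $f$ as in Section~\ref{sec:upper}. It suffices to improve \eqref{eq:majorant} near the origin to
\begin{align}\label{eq:gain}
|B_f(z)|^2\lesssim\lambda^{-1}e^{-\lambda u(z)},\qquad|z|\le\tfrac12.
\end{align}
Indeed, the range $t\le\frac14$ in \eqref{eq:final} then gains a factor $\lambda^{-1}$, while the range $t>\frac14$ contributes $O(e^{-\lambda\kappa}e^{-(1-2\kappa)\lambda/4})$.

We use van der Corput's lemma \cite[Chapter VIII, \S1.2]{Stein}: if $\psi$ is smooth and real with $|\psi''|\ge\mu>0$ on an interval $J$, then $|\int_Je^{i\psi}|\lesssim\mu^{-1/2}$.

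\begin{proof}[Proof of \eqref{eq:gain}]
The Taylor series of $\phi$ converges uniformly for $|s|\le1$. With \eqref{eq:phi}, this extends $\phi$ continuously to $\Re s\ge0$, and
\begin{align*}
\phi(iy)=ip(y),\qquad p(y)\coloneqq\frac2\pi\sum_{k\ge0}\frac{y^{2k+1}}{(2k+1)^2},\qquad|y|\le1.
\end{align*}
With $s=(1-z)/(1+z)$, the harmonic function $2\Re\phi(s)+\log(|1+z|^2/2)$ is even in $z$ by \eqref{eq:phi}. It extends continuously to the closed right half of the disc, where $|s|\le1$, and equals $\log(1+\Re z)$ on the right half of the circle. So it is $u$, and
\begin{align*}
|B_f(z)|^2=|\Psi_f(s)|^2e^{-\lambda u(z)},\qquad\Psi_f\coloneqq F_fe^{\lambda\phi}.
\end{align*}
We must show that $|\Psi_f|\lesssim\lambda^{-1/2}$ on the image $K$ of $\{|z|\le\frac12\}$. This is a compact subset of $\Re s>0$, invariant under $s\mapsto1/s$.

The function $\Psi_f$ is continuous on $\Re s\ge0$ and bounded by \eqref{eq:majorant}. By \eqref{eq:inversion} and \eqref{eq:phi}, it satisfies $\Psi_f(s)=\Psi_{\hat f}(1/s)$. Let $m(s)=s/(1+s)^2$, so that $m(1/s)=m(s)$. Write $m\Psi_f$ as the Poisson integral of its boundary values, and substitute $y\mapsto-1/y$ in the range $|y|>1$. This gives $m(s)\Psi_f(s)=I_f(s)+I_{\hat f}(1/s)$, where
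\begin{align*}
I_f(s)\coloneqq\int_{-1}^1\alpha_s(y)F_f(iy)e^{i\lambda p(y)}\dd y,\qquad\alpha_s(y)\coloneqq\frac{m(iy)\Re s}{\pi|s-iy|^2}.
\end{align*}
By \eqref{eq:profile}, $F_f(iy)=\int_0^\infty g(t)e^{-ity}\dd t$ with $\int_0^\infty|g|=1$. Hence
\begin{align*}
|I_f(s)|\le\sup_{t>0}\left|\int_{-1}^1\alpha_s(y)e^{i(\lambda p(y)-ty)}\dd y\right|.
\end{align*}
For $s\in K$, we have $\alpha_s(0)=0$ and $|\alpha_s'|\lesssim1$ on $[-1,1]$. The series for $p$ gives $|p''(y)|\ge|y|/3$ on $(-1,1)$. So van der Corput's lemma yields, uniformly in $t$,
\begin{align*}
\left|\int_0^1\alpha_s(y)e^{i(\lambda p(y)-ty)}\dd y\right|
&=\left|\int_0^1\alpha_s'(\eta)\int_\eta^1e^{i(\lambda p(y)-ty)}\dd y\dd\eta\right|\\
&\lesssim\int_0^1(\lambda\eta)^{-\frac12}\dd\eta\lesssim\lambda^{-\frac12},
\end{align*}
and likewise on $[-1,0]$. Thus $|I_f|\lesssim\lambda^{-1/2}$ on $K$, and the same holds for $\hat f$. Since $|m|\gtrsim1$ on $K$, this proves \eqref{eq:gain}.
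\end{proof}

\end{document}
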